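\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Weaver's problem for $L_p$ norms]{Weaver's problem and weighted discretization of $L_p$ norms for $p\in(2,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\subset\mathbb R^M$ be a subspace on which
$\|x\|_\infty^p\le h\|x\|_p^p$. We study the smallest $\varepsilon$
for which some signs $\eta_j$ satisfy
\[
\Bigl|\sum_{j=1}^M\eta_j|x_j|^p\Bigr|\le\varepsilon\|x\|_p^p
\quad\forall x\in E.
\]
For $p=2$, the solution of the Kadison--Singer problem gives
$\varepsilon=O(\sqrt h)$. For every $p>2$ and $M^{-1/3}\le h\le1$,
we prove that the worst case is $\min\{1,h^{1/p}+\sqrt{h\log M}\}$,
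up to a factor $(\log M)^{o(1)}$. Thus the $L_p$ version of Weaver's
conjecture is false for all $p>2$. We also construct $N$-dimensional
spaces with $\|f\|_\infty\le(2N)^{1/p}\|f\|_{L_p}$ on which every
discretization of the $L_p$ norm with bounded distortion, with
arbitrary nodes and nonnegative weights, needs $N(\log N)^{1-o(1)}$
nodes.
\end{abstract}
\maketitle

\section{Introduction}

For $p\ge2$ and $0<h\le1$, call a subspace $E\subset\mathbb R^M$
\emph{$h$-flat} if
\begin{equation}\label{eq-flat}
\|x\|_\infty^p\le h\|x\|_p^p\quad\forall x\in E,
\end{equation}
and put
\[
\Delta_p(h,M):=\sup_E\ \min_{\eta\in\{-1,1\}^M}\
\sup_{x\in E,\ \|x\|_p\le1}\Bigl|\sum_{j=1}^M\eta_j|x_j|^p\Bigr|,
\]
where $E$ runs over the $h$-flat subspaces. Marcus, Spielman and
Srivastava \cite{MSS} proved that $\Delta_2(h,M)\le C\sqrt h$ for all
$M$. This established Weaver's conjecture \cite{We} and solved the
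Kadison--Singer problem. Weaver's problem for $L_p$ asks whether
$\sup_M\Delta_p(h,M)<1$ when $h$ is small enough.

Our main result answers this negatively for every $p>2$ and determines
$\Delta_p$ up to the factor
\[
\Phi_C(M):=\exp\bigl(C\sqrt{\log\log M}\bigr)=(\log M)^{o(1)}.
\]

\begin{theorem}\label{th-main}
For every $p>2$ there are $c=c(p)>0$ and $C=C(p)$ such that, whenever
$M\ge C$ and $M^{-1/3}\le h\le1$,
\[
c\min\Bigl\{1,\ h^{1/p}+\frac{\sqrt{h\log M}}{\Phi_C(M)}\Bigr\}
\le\Delta_p(h,M)\le
C\min\bigl\{1,\ h^{1/p}+\sqrt{h\log M}\bigr\}.
\]
\end{theorem}

The upper bound is attained by random signs and comes directly from
the recent estimate of Dai, Kosov and Murasko \cite[Lemma~2.1]{DKM}.
The new part is the lower bound. We do not know whether the factor
$\Phi_C$ can be removed, here or in the two theorems below.

\subsection{Partitions and sampling discretization}

Allowing more than two classes does not help. One class may still have
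to carry almost the whole norm of some vector.

\begin{theorem}\label{th-partition}
For $p>2$ and $\varepsilon\in(0,1)$ there is $C=C(p,\varepsilon)$ with
the following property. If $M\ge C$, $r\ge2$ and
$r\Phi_C(M)/\log M\le h\le1$, then there is an $h$-flat subspace
$E\subset\mathbb R^M$ such that every partition of $\{1,\ldots,M\}$
into $r$ classes has a class $I$ with
\[
\sum_{j\in I}|x_j|^p\ge(1-\varepsilon)\|x\|_p^p
\quad\text{for some }x\in E\setminus\{0\}.
\]
In particular, $\lim_{M\to\infty}\Delta_p(h,M)=1$ for every
$h\in(0,1]$.
\end{theorem}

The same construction settles the question of linear-size
discretization under the $(p,\infty)$ Nikolskii inequality. In the
next statement $\varepsilon$ is allowed to be large.

\begin{theorem}\label{th-discr}
For every $p>2$ there is $C=C(p)$ with the following property. Let
$N\ge C$ and $\varepsilon\ge(\log N)^{-1/(p-2)}$. Then there are a
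finite probability space $(\Omega,\mu)$ and an $N$-dimensional space
$X$ of real functions on $\Omega$ such that
\begin{equation}\label{eq-nik}
\|f\|_\infty\le(2N)^{1/p}\|f\|_{L_p(\mu)}\quad\forall f\in X,
\end{equation}
and any nodes $\xi^1,\ldots,\xi^L\in\Omega$ and weights
$\nu_1,\ldots,\nu_L\ge0$ with
\begin{equation}\label{eq-rule}
\|f\|_{L_p(\mu)}^p\le\sum_{i=1}^L\nu_i|f(\xi^i)|^p
\le(1+\varepsilon)\|f\|_{L_p(\mu)}^p\quad\forall f\in X
\end{equation}
satisfy
\[
L\ge\frac{N\log N}{\varepsilon^2(1+\varepsilon)^2\,\Phi_C(N)}.
\]
\end{theorem}

For $\varepsilon<1$, under \eqref{eq-nik},
$C(p)N(\varepsilon^{-p}+\varepsilon^{-2}\log N)$ independent random
nodes suffice \cite[Corollary~1.3]{DKM}. Theorem~\ref{th-discr} covers
the whole range in which the second term dominates. In
\cite[Example~4.1]{DKM} the logarithm was shown to be necessary for
independent sampling, by a coupon collector argument, but that space
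is discretized exactly by $N$ chosen nodes. The lower bound for
weighted rules in \cite[Example~4.2]{DKM} has order
$N\min\{N,\varepsilon^{-p}\}$. To our knowledge, no superlinear lower
bound at fixed accuracy was known under \eqref{eq-nik}.

In the neighboring problems, a good choice of nodes does remove the
logarithm. For an arbitrary $N$-dimensional space,
$O_p(N/\varepsilon^2)$ weighted nodes suffice when $p=2$ \cite{BSS},
$p=1$ \cite{RR} and $1<p<2$ \cite{DK1}. For $p>2$, Pellegrino and
Teixeira \cite{PT} removed the logarithm from the general bound of
order $N^{p/2}\log N$. Under the $(2,\infty)$ Nikolskii inequality,
$O(N)$ nodes with equal weights suffice for $p=2$ \cite{LT}. The work
closest to ours is that of Dai and Kosov \cite{DK2}, who extended both
this fact and the partition theorem of \cite{MSS} to $0<p\le2$, under
the Euclidean hypothesis. For $p>2$, conditions \eqref{eq-flat} and
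\eqref{eq-nik} imply their Euclidean versions, because
$\|x\|_p^p\le\|x\|_\infty^{p-2}\|x\|_2^2$. So the results of
\cite{DK2} cannot be extended past $p=2$, even under the stronger
hypothesis. The survey \cite{KKLT} gives further background.

The total $\ell_p$ sensitivity $\mathfrak S$ of $X$ (see \cite{WY}) is
at most $2N$ by \eqref{eq-nik}. Hence Theorem~\ref{th-discr} also
rules out $\ell_p$ row sparsifiers of size
$O(\mathfrak S(\log\mathfrak S)^\alpha)$ for any $\alpha<1$ and $p>2$.

\subsection{Method of proof and plan of the paper}

As in \cite{DKM}, we regard the coordinates as
functionals of small norm in a space of type $q=p/(p-1)$. There, an
estimate for sums of entropy numbers \cite[Theorem~1.4]{DKM} bounds
the linearized part of the process $\sum\eta_j|x_j|^p$ by
$C(p)h^{1/p}$, independently of the dimension. The logarithm survives
only in a term governed by the entropy of the unit ball in the uniform
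norm. Our counterexample contains very many
vectors close to indicators of sets of size about $1/h$, whose
coordinates are given by small functionals in $L_q$. The next theorem
provides such a family and shows that it detects every uneven choice
of weights.

For a family $\mathcal S$ of $s$-element subsets of a finite set $J$
and for $\lambda\in[0,\infty)^J$, write
\[
\bar\lambda:=\frac1{|J|}\sum_{j\in J}\lambda_j,\qquad
\Theta(\lambda):=\max_{S\in\mathcal S}\frac1s\sum_{j\in S}\lambda_j.
\]
Families are finite and may have repeated members. A family is
\emph{regular} if all points of $J$ lie in the same positive number of
members. In that case $\bar\lambda$ is the mean of the averages of
$\lambda$ over the members.

\begin{theorem}\label{th-key}
Let $p>2$, $0<\gamma\le1/10$, $\beta:=p/(p-2)$ and
$\sigma:=(p-2)/(16p)$. There is $C_0=C_0(p,\gamma)$ with the following
property. Let $M\ge C_0$ and $h,\tau\in(0,1]$ satisfy
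$\tau h\ge(\log M)^{-\beta}$. Then there are an $h$-flat subspace
$E\subset\mathbb R^M$, a set $J\subset\{1,\ldots,M\}$, a regular
family $\mathcal S$ of $s$-element subsets of $J$, and $a>0$ such that
\[
\dim E\le\frac{hM}2,\quad |J|\ge\frac M6,\quad
s\le(\log M)^{\beta+1},\quad a^2\ge\frac{\tau h\log M}{\Phi_{C_0}(M)},
\]
and the following hold.

{\rm(i)} For every $S\in\mathcal S$ there are $x,x'\in E$ such that
$\|x'\|_p^p\le\tau$, $|x_j|=|x'_j|$ for $j\notin J$, and
\[
\sum_{j\in J}\Bigl||x_j|^p-|x'_j|^p-\frac1s\mathbf1_S(j)\Bigr|
\le\delta:=M^{-\sigma/2}.
\]

{\rm(ii)} Let $T\subset J$ have density
$\rho:=|T|/|J|\ge(s\log M)^{-2}$, and put
$\kappa:=\min\{1,a\sqrt\rho\}$. Then, for all
$\lambda\in[0,\infty)^J$,
\begin{equation}\label{eq-detect}
(1+2\gamma\kappa)\Theta(\lambda)\ge
(1-\kappa)\bar\lambda+(1-\gamma)\kappa\min_{j\in T}\lambda_j.
\end{equation}
\end{theorem}

Part (i) rests on a feature of $L_p$ that Hilbert space lacks: a
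random variable $Y$ can have $\mathbb E|Y|^{p-2}Y=0$ and
$\mathbb EY\ne0$. Opial \cite{Op} used two-valued functions of this
kind to study weak limits in $L_p$. We use products of independent
copies of $Y$ to test exactly whether a word matches a pattern with
blanks. The norm of the test depends on the number of blanks but not
on the length of the word. Part (ii) is obtained by superimposing a
few random relabelings of the resulting family, in the spirit of the
use of random rotations in Kashin's theorem.

Section~\ref{sect-deduce} derives
Theorems~\ref{th-main}--\ref{th-discr} from Theorem~\ref{th-key},
which is proved in Section~\ref{sect-constr}.
Section~\ref{sect-examples} contains two explicit examples. The first
gives the term $h^{1/p}$ in Theorem~\ref{th-main}. The second is a
short qualitative counterexample to Weaver's problem.

\subsection{Notation}

Throughout, $p>2$, $q:=p/(p-1)$, $[n]:=\{1,\ldots,n\}$, and logarithms
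are natural. For vectors, $\|\cdot\|_p$ is taken with respect to
counting measure. ``For large $M$'' means for $M$ above a threshold
that depends only on $p$ and $\gamma$.

\section{Signings and sampling discretization}\label{sect-deduce}

We will repeatedly use that the vectors in Theorem~\ref{th-key}(i)
satisfy
\begin{equation}\label{eq-norms}
\bigl|\|x\|_p^p-\|x'\|_p^p-1\bigr|\le\delta,\qquad
\|x\|_p^p\le1+\tau+\delta\le3.
\end{equation}

\subsection{Proof of Theorem \ref{th-main}}

Lemma~2.1 of \cite{DKM}, applied to the $p$-convex norm $\|\cdot\|_p$
on an $h$-flat subspace $E\subset\mathbb R^M$, states that independent
random signs satisfy
\[
\mathbb E\sup_{x\in E,\ \|x\|_p\le1}\Bigl|\sum_{j=1}^M\eta_j|x_j|^p\Bigr|
\le C(p)\bigl(h^{1/p}+\sqrt{h\log(2M)}\bigr).
\]
Since also $\Delta_p\le1$, the upper bound follows.

Example~\ref{ex-grid} gives $\Delta_p(h,M)\ge c(p)h^{1/p}$. If
$h<(\log M)^{-\beta}$, then $\sqrt{h\log M}\le h^{1/p}$ and we are
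done. Otherwise, apply Theorem~\ref{th-key} with $\tau=1$ and
$\gamma=1/10$. Suppose that signs $\eta_j$ satisfy
$|\sum_j\eta_j|x_j|^p|\le\varepsilon\|x\|_p^p$ on $E$. By (i) and
\eqref{eq-norms},
\[
\Bigl|\frac1s\sum_{j\in S}\eta_j\Bigr|\le4\varepsilon+\delta
\quad\forall S\in\mathcal S.
\]
Replacing $\eta$ by $-\eta$ if necessary, we may assume that
$T:=\{j\in J\colon\eta_j=1\}$ has density at least $1/2$. For
$\lambda_j:=1+\eta_j$ we then have $\bar\lambda\ge1$, and
\eqref{eq-detect} gives
\[
1+4\varepsilon+\delta\ge\Theta(\lambda)
\ge\frac{1+4\kappa/5}{1+\kappa/5}\ge1+\frac\kappa2,
\qquad\kappa\ge\min\{1,a/\sqrt2\}.
\]
The number $\kappa$ is bounded below by a fixed negative power of
$\log M$, so $\delta\le\kappa/4$ for large $M$. Hence
$\varepsilon\ge\kappa/16$. The lower bound on $a$, combined with
$\Delta_p(h,M)\ge c(p)h^{1/p}$, finishes the proof.
\qed

\subsection{Proof of Theorem \ref{th-partition}}

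Take $\gamma=\tau=\varepsilon/10$, and choose $C$ so large that
$\tau\Phi_C(M)\ge\Phi_{C_0}(M)$ for $M\ge C$. Then
$\tau h\ge1/\log M\ge(\log M)^{-\beta}$, so Theorem~\ref{th-key}
applies and $a^2\ge r$. Any partition into $r$ classes has a class $I$
for which $T:=I\cap J$ has density at least $1/r\ge1/\log M$. For this
$T$ we have $\kappa=1$. By \eqref{eq-detect} with
$\lambda=\mathbf1_T$, some $S\in\mathcal S$ satisfies
\[
\frac{|S\cap T|}s\ge\frac{1-\gamma}{1+2\gamma}\ge1-3\gamma.
\]
Let $x$ be the corresponding vector from (i). For large $M$ we have
$\delta\le\gamma$, so
\[
\sum_{j\in I}|x_j|^p\ge1-4\gamma,\qquad\|x\|_p^p\le1+2\gamma.
\]
The ratio is at least $1-6\gamma\ge1-\varepsilon$. With $r=2$ this
gives $\Delta_p(h,M)\ge1-2\varepsilon$, which proves the last
assertion.
\qed

\subsection{Proof of Theorem \ref{th-discr}}

Let $\gamma=1/10$ and
\[
D:=1+\varepsilon,\qquad\tau:=\frac1{8D},\qquad
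h:=\frac{128D\varepsilon^2\,\Phi_{C_0}(N^2)}{\log N}.
\]
It is enough to find a space for which $L\ge N/(192Dh)$. If $h>1$, the
space of all functions on $N$ equally likely points will do, since it
needs $L\ge N$.

Assume that $h\le1$ and put $M:=\lfloor N/h\rfloor$. For large $N$,
\[
N\le M\le N^2,\qquad 6D\le\log M,\qquad\tau h\ge(\log M)^{-\beta}.
\]
Take $E,J,\mathcal S,a$ from Theorem~\ref{th-key}. Our choice of $h$
ensures that $a\ge4\varepsilon$ and $d:=\dim E\le N/2$.

Let $\Omega$ be the disjoint union of $[M]$ and a set of $N-d$ points.
Give each part mass $1/2$, distributed uniformly, and let
$X:=E\oplus\mathbb R^{N-d}$. Then $\dim X=N$, and \eqref{eq-nik}
follows from \eqref{eq-flat} and $hM\le N$.

Consider a rule satisfying \eqref{eq-rule}. For $j\in[M]$, let
$\lambda_j$ be $2M$ times the total weight placed at $j$. Then
\begin{equation}\label{eq-Q}
\|x\|_p^p\le Q(x):=\sum_{j=1}^M\lambda_j|x_j|^p\le D\|x\|_p^p
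\quad\forall x\in E.
\end{equation}
Fix $S\in\mathcal S$ and take $x,x'$ from (i). For $j\in S$ and large
$M$ we have $|x_j|^p\ge1/s-\delta\ge1/(2s)$, while $Q(x)\le3D$. Since
$\mathcal S$ covers $J$, we conclude that
\begin{equation}\label{eq-max}
\lambda_j\le6Ds\quad\forall j\in J.
\end{equation}
The coordinates outside $J$ cancel in $Q(x)-Q(x')$, so this difference
is within $6Ds\delta$ of the average of $\lambda$ over $S$. On the
other hand, \eqref{eq-norms} and \eqref{eq-Q} give
\[
1-\delta-\varepsilon\tau\le Q(x)-Q(x')\le D(1+\delta)+\varepsilon\tau.
\]
For large $M$ we have $7Ds\delta\le\varepsilon\tau$. Thus the average
of $\lambda$ over each $S\in\mathcal S$ lies between
$1-\varepsilon/(4D)$ and $D+\varepsilon/(4D)$. From now on we restrict
$\lambda$ to $J$ and write $\Theta=\Theta(\lambda)$. By regularity,
\begin{equation}\label{eq-window}
\frac34\le\bar\lambda\le\Theta\le\frac54D,\qquad
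\Theta-\bar\lambda\le\frac32\varepsilon.
\end{equation}

Suppose that at most $|J|/(16D)$ of the $\lambda_j$, $j\in J$, are
positive. Let $\rho(u)$ be the density of
$T_u:=\{j\in J\colon\lambda_j\ge u\}$. Then
\[
\int_{4D}^\infty\rho(u)\,du\ge\bar\lambda-\frac14\ge\frac12
>\int_{4D}^\infty\frac{du}{u^2}.
\]
Hence $\rho(u)\ge u^{-2}$ for some $u\ge4D$. By \eqref{eq-max},
$u\le6Ds\le s\log M$, so (ii) applies to $T_u$, and
$\kappa u\ge\min\{u,a\}\ge4\varepsilon$. Rearranging
\eqref{eq-detect}, we get
\[
\Theta-\bar\lambda
\ge\kappa\Bigl(\frac9{10}u-\bar\lambda-\frac15\Theta\Bigr)
\ge\kappa\Bigl(\frac9{10}u-\frac32D\Bigr)
\ge\frac{\kappa u}2\ge2\varepsilon.
\]
This contradicts \eqref{eq-window}. Therefore
$L\ge|J|/(16D)\ge M/(96D)\ge N/(192Dh)$.
\qed

\section{Flat subspaces with many indicator vectors}\label{sect-constr}

\subsection{Patterns and words}

Let $w\ge1$ and $n,b\ge2$ be integers, and let $V:=[w]\times[n]$. A
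\emph{word} is an element $\omega\in[b]^V$. A \emph{pattern} is an
element $\alpha\in([b]\cup\{*\})^V$ with exactly one blank $*$ in each
row $\{i\}\times[n]$. Let $J$ be the set of patterns, and put
\[
S_\omega:=\{\alpha\in J\colon\alpha_v=\omega_v
\text{ whenever }\alpha_v\ne*\},\qquad
\mathcal S_0:=(S_\omega)_{\omega\in[b]^V}.
\]
Then
\[
s:=|S_\omega|=n^w,\qquad m:=|J|=s\,b^{w(n-1)}\ge b^{wn/2}.
\]
A pattern prescribes $w(n-1)$ letters. Two distinct patterns that
match a common word have different sets of blanks, so together they
prescribe at least one more letter. Hence a uniformly random member
$\mathbf S$ of $\mathcal S_0$ satisfies
\begin{equation}\label{eq-spread}
\mathbb P(j\in\mathbf S)=\frac sm,\qquad
\mathbb P(j'\in\mathbf S\mid j\in\mathbf S)\le\frac1b
\qquad(j,j'\in J,\ j\ne j').
\end{equation}

Let $Y$ take the values $y$ and $-2y$ with probabilities
$2^{p-1}/(2^{p-1}+1)$ and $1/(2^{p-1}+1)$, where $y\in(0,1)$ is chosen
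so that $\mathbb E|Y|^p=1$. Put $Y^*:=|Y|^{p-2}Y$. Then $|Y|\le2$ and
\begin{equation}\label{eq-Y}
\mathbb EY^*=0,\quad\mathbb EY^*Y=\mathbb E|Y^*|^q=1,\quad
\theta:=\mathbb EY=y\,\frac{2^{p-1}-2}{2^{p-1}+1}\in(0,1).
\end{equation}
For $p=2$ one would get $\theta=0$, and the construction would fail.

\begin{lemma}\label{lem-factor}
Let $b$ exceed a threshold depending only on $p$, and put
$d_0:=\lceil m^{1/2+1/p}\rceil$. There are a matrix
$A_0\colon\mathbb R^{d_0}\to\mathbb R^J$, each of whose rows has
$\ell_q$ norm at most $2^{1/q}\theta^{-w}$, and vectors
$z_\omega,z'_\omega\in\mathbb R^{d_0}$, $\omega\in[b]^V$, such that
$z_\omega$ and $z'_\omega$ differ only in the signs of their
coordinates and
\[
\|z_\omega\|_p^p\le2,\qquad
\|A_0z_\omega-\mathbf1_{S_\omega}\|_p\le m^{-\sigma},\qquad
\|A_0z'_\omega\|_p\le m^{-\sigma}.
\]
\end{lemma}

\begin{proof}
Let $Y_{v,i}$, $v\in V$, $i\in[b]$, be independent copies of $Y$, and
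let $\eta$ be an independent symmetric random sign. Define
\[
F_\omega:=\prod_{v\in V}Y_{v,\omega_v},\qquad
U_\alpha:=\theta^{-w}\prod_{v\colon\alpha_v\ne*}Y^*_{v,\alpha_v}.
\]
The expectation of $\theta^wU_\alpha F_\omega$ factors over $v\in V$.
By \eqref{eq-Y}, the factor at $v$ is $\theta$ if $\alpha_v=*$, is $1$
if $\alpha_v=\omega_v$, and is $\mathbb EY^*\,\mathbb EY=0$ otherwise.
Consequently,
\begin{equation}\label{eq-means}
\mathbb EU_\alpha F_\omega=\mathbf1_{S_\omega}(\alpha),\quad
\mathbb E\eta U_\alpha F_\omega=0,\quad
\mathbb E|F_\omega|^p=1,\quad
\mathbb E|\theta^wU_\alpha|^q=1.
\end{equation}

We now replace the expectations by empirical means. Since
$b^{wn}\le m^2$, at most $4m^3$ random variables occur in
\eqref{eq-means}. Each is bounded in absolute value by
$(2^p/\theta)^{wn}$, and this is at most $m^\sigma$ once
$b^{\sigma/2}\ge2^p/\theta$. Take $d_0$ independent copies of the
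whole system, indexed by $k\in[d_0]$. By Hoeffding's inequality and
the identity $1/2-1/p=8\sigma$, the probability that some empirical
mean differs from its expectation by more than $m^{-1/p-\sigma}$ is at
most
\[
8m^3\exp\bigl(-\tfrac12d_0m^{-2/p-4\sigma}\bigr)
\le8m^3\exp\bigl(-\tfrac12m^{4\sigma}\bigr).
\]
As $m\ge b$, this is less than $1$ for large $b$. Fix an outcome with
no such deviation, and set
\[
(A_0)_{\alpha k}:=d_0^{-1/q}U_\alpha^{(k)},\qquad
(z_\omega)_k:=d_0^{-1/p}F_\omega^{(k)},\qquad
(z'_\omega)_k:=\eta^{(k)}(z_\omega)_k.
\]
The stated bounds follow from \eqref{eq-means} and from
$\|\cdot\|_p\le m^{1/p}\|\cdot\|_\infty$ on $\mathbb R^J$.
\end{proof}

\subsection{Random relabelings}

The family $\mathcal S_0$ alone is easy to balance: color each pattern
according to the positions of its blanks. The next lemma shows that it
does detect a typical random weight. We then pass from typical weights
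to all weights.

\begin{lemma}\label{lem-typical}
Let $f_j$, $j\in J$, be i.i.d.\ nonnegative random variables with
$\mathbb Ef_j=1$ and $(\mathbb Ef_j^2)^s\le\sqrt b$. Put
$\zeta:=2s^{1/2}b^{-1/4}$. With probability at least $1/2$, every
$g\in\mathbb R^J$ such that $\sum_{j\in S}g_j\le0$ for all
$S\in\mathcal S_0$ satisfies
\begin{equation}\label{eq-typical}
\frac1m\sum_{j\in J}f_jg_j\le\zeta\|g\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_j$ be the average of $\prod_{i\in S\setminus\{j\}}f_i$ over the
members $S\in\mathcal S_0$ containing $j$. Then $Z_j$ is independent
of $f_j$ and $\mathbb EZ_j=1$. Let $\mathbf S,\mathbf S'$ be
independent uniformly random members containing $j$. By
\eqref{eq-spread}, they share a further point with probability at most
$s/b$. Thus
\[
\mathbb EZ_j^2
=\mathbb E_{\mathbf S,\mathbf S'}
(\mathbb Ef_j^2)^{|\mathbf S\cap\mathbf S'|-1}
\le1+\frac s{\sqrt b},
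\]
and so $\mathbb Ef_j|Z_j-1|\le\zeta/2$. By Markov's inequality,
\[
\frac1m\sum_{j\in J}f_j|Z_j-1|\le\zeta
\]
with probability at least $1/2$. For any $f$ and any $g$ as in the
statement, the first identity in \eqref{eq-spread} gives
\[
\frac1m\sum_{j\in J}f_jZ_jg_j
=\frac1{|\mathcal S_0|}\sum_{S\in\mathcal S_0}
\Bigl(\prod_{i\in S}f_i\Bigr)\frac1s\sum_{j\in S}g_j\le0.
\]
The last two displays imply \eqref{eq-typical}.
\end{proof}

We use Talagrand's convex distance inequality
\cite[Theorem~4.1.1]{Tal} in the following form. For a nonempty
collection $\mathcal G$ of subsets of $J$, put
\[
d(T,\mathcal G):=\sup_{v\in[0,\infty)^J,\ \|v\|_2\le1}\
\min_{G\in\mathcal G}\sum_{j\in T\triangle G}v_j.
\]
If a random set $\mathbf T$ contains the points of $J$ independently,
then
\begin{equation}\label{eq-tal}
\mathbb P(\mathbf T\in\mathcal G)\,
\mathbb P\bigl(d(\mathbf T,\mathcal G)\ge u\bigr)\le e^{-u^2/4}
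\quad\forall u>0.
\end{equation}

\begin{lemma}\label{lem-relabel}
Put $a:=\sqrt{(\log b)/(2s)}$. Let $\gamma,\rho_0\in(0,1)$ and an
integer $t$ satisfy
\begin{equation}\label{eq-conditions}
\gamma^2\rho_0m\ge8\log(3m+3),\quad
t\ge\frac8{\gamma^2}\log\frac{e^2}{\rho_0},\quad
s\zeta\le\gamma\min\{1,a\sqrt{\rho_0}\}.
\end{equation}
Then there are permutations $\pi_1,\ldots,\pi_t$ of $J$ such that the
regular family $\mathcal S:=(\pi_i(S_\omega))_{i,\omega}$ satisfies
\eqref{eq-detect}, with $\kappa=\min\{1,a\sqrt\rho\}$, for all
$\lambda\in[0,\infty)^J$ and all $T\subset J$ of density
$\rho\ge\rho_0$.
\end{lemma}

\begin{proof}
Fix an integer $k$ with $\rho_0m\le k\le m$, and let $\rho=k/m$. For
$G\subset J$ put
\[
f^G:=1-\kappa+\frac\kappa\rho\mathbf1_G.
\]
Let $\mathcal G_k$ consist of the sets $G$ with $|G|\le(1+\gamma)k$
for which $f=f^G$ satisfies the conclusion of
Lemma~\ref{lem-typical}.

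Let $\mathbf T$ contain each point independently with probability
$\rho$. The coordinates of $f^{\mathbf T}$ have mean $1$ and second
moment at most $1+\kappa^2/\rho\le1+a^2$, and $(1+a^2)^s\le\sqrt b$.
By Lemma~\ref{lem-typical} and Chebyshev's inequality,
\[
\mathbb P(\mathbf T\in\mathcal G_k)\ge\frac12-\frac1{\gamma^2k}
\ge\frac13.
\]
Call a $k$-element set $T$ \emph{bad} if $|T\setminus G|>\gamma k$ for
all $G\in\mathcal G_k$. The choice $v=k^{-1/2}\mathbf1_T$ shows that
$d(T,\mathcal G_k)\ge\gamma\sqrt k$ for every bad $T$. Also, $k$ is a
most likely value of $|\mathbf T|$, so
$\mathbb P(|\mathbf T|=k)\ge1/(m+1)$. By \eqref{eq-tal}, the
proportion of bad sets among the $k$-element sets is therefore at most
\[
3(m+1)e^{-\gamma^2k/4}\le e^{-\gamma^2k/8}.
\]

Choose $\pi_1,\ldots,\pi_t$ independently and uniformly. The
probability that some $T$ of density at least $\rho_0$ has all $t$
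preimages $\pi_i^{-1}(T)$ bad is at most
\[
\sum_{k\ge\rho_0m}\Bigl(\frac e{\rho_0}\Bigr)^ke^{-t\gamma^2k/8}
\le\sum_{k\ge1}e^{-k}<1.
\]
Fix permutations for which this does not occur.

Now let $\lambda$ and $T$ be given, with $|T|=k$, and write
$\Theta=\Theta(\lambda)$. Choose $i$ such that $\pi_i^{-1}(T)$ is not
bad. After renaming the points of $J$, we may assume that $\pi_i$ is
the identity. Take $G\in\mathcal G_k$ with
$|T\setminus G|\le\gamma k$. The vector $g:=\lambda-\Theta$ has a
nonpositive sum over every member of $\mathcal S_0$. Moreover,
$\|g\|_\infty\le s\Theta$, because $0\le\lambda_j\le s\Theta$. By
\eqref{eq-typical} and \eqref{eq-conditions},
\[
(1-\kappa)(\bar\lambda-\Theta)
+\frac\kappa k\sum_{j\in G}(\lambda_j-\Theta)
\le s\zeta\Theta\le\gamma\kappa\Theta.
\]
Since $|G\cap T|\ge(1-\gamma)k$ and $|G|\le(1+\gamma)k$,
\[
\frac1k\sum_{j\in G}(\lambda_j-\Theta)
\ge(1-\gamma)\min_{j\in T}\lambda_j-(1+\gamma)\Theta.
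\]
Substituting this bound gives \eqref{eq-detect}.
\end{proof}

\subsection{Proof of Theorem \ref{th-key}}

All estimates below are for large $M$. Put $\Lambda:=\log M$ and
\[
w:=\bigl\lceil\sqrt{\log\Lambda}\bigr\rceil,\qquad t:=w^3,\qquad
R:=(2t)^{p-1}\theta^{-wp}.
\]
Then $1\le R\le e^{C_1(p)w}$. Let $n$ be the least positive integer
with $n^w\ge3R/(\tau h)$. Then $n\ge2$, so $n\le2(n-1)$, and $s=n^w$
satisfies
\begin{equation}\label{eq-s}
\frac{3R}{\tau h}\le s\le2^w\frac{3R}{\tau h}\le\Lambda^{\beta+1},
\qquad n=s^{1/w}\le e^{(\beta+1)w}.
\end{equation}
Let $b$ be the largest integer with $m=s\,b^{w(n-1)}\le M/2$. Since
$(b+1)^{wn}>M/(2s)$ and $wn=\Lambda^{o(1)}$,
\begin{equation}\label{eq-b}
\log b\ge\frac\Lambda{2wn}\ge\sqrt\Lambda.
\end{equation}
In particular $b\ge wn$, and hence
$m\ge\frac M2(1+1/b)^{-wn}\ge M/6$. By \eqref{eq-s} and \eqref{eq-b},
\[
a^2=\frac{\log b}{2s}\ge\frac{\tau h\Lambda}{12\,wn\,2^wR}
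\ge\frac{\tau h\Lambda}{\Phi_{C_0}(M)}
\]
if $C_0$ is large enough.

Let $\rho_0:=(s\Lambda)^{-2}\ge\Lambda^{-2\beta-4}$. The first
condition in \eqref{eq-conditions} holds because $m\ge M/6$. The
second holds because $\log(1/\rho_0)\le(2\beta+4)w^2$. In the third,
the left side is at most
$2\Lambda^{3(\beta+1)/2}e^{-\sqrt\Lambda/4}$, while the right side is
at least a fixed negative power of $\Lambda$. So
Lemma~\ref{lem-relabel} provides $\pi_1,\ldots,\pi_t$ and a family
$\mathcal S$ satisfying (ii).

Take $A_0$ from Lemma~\ref{lem-factor}, let $d:=td_0$, and for
$z=(z^1,\ldots,z^t)\in(\mathbb R^{d_0})^t=\mathbb R^d$ put
\[
(Az)_j:=\sum_{i=1}^t(A_0z^i)_{\pi_i^{-1}(j)},\qquad j\in J.
\]
Each row of $A$ has $\ell_q$ norm at most
$(2t)^{1/q}\theta^{-w}=R^{1/p}$. Since $1/2+1/p<1$, we have $sd\le m$,
and thus $m+sd\le M$. Identify $J$ with $[m]$ and define
\[
Wz:=\Bigl(s^{-1/p}Az,\
\underbrace{\bigl(\tfrac\tau{3s}\bigr)^{1/p}z,\ldots,
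\bigl(\tfrac\tau{3s}\bigr)^{1/p}z}_{s\text{ copies}},\
0,\ldots,0\Bigr)\in\mathbb R^M.
\]
Let $E:=W(\mathbb R^d)$. We have
$\|Wz\|_p^p\ge\frac\tau3\|z\|_p^p$. Every coordinate of $Wz$
satisfies, by H\"older's inequality on $J$ and trivially outside $J$,
\[
|(Wz)_j|^p\le\frac Rs\|z\|_p^p\le\frac{3R}{\tau s}\|Wz\|_p^p
\le h\|Wz\|_p^p.
\]
So $E$ is $h$-flat. Also $\dim E=d\le m/s\le hM/2$.

It remains to prove (i). Let $S=\pi_i(S_\omega)$. Let $z$ and $z'$
have $i$th components $z_\omega$ and $z'_\omega$, respectively, and
all other components zero. Put $x:=Wz$ and $x':=Wz'$. Then
$|x_j|=|x'_j|$ outside $J$. By Lemma~\ref{lem-factor}, the
restrictions to $J$ satisfy
\[
\bigl\|x|_J-s^{-1/p}\mathbf1_S\bigr\|_p\le m^{-\sigma},\qquad
\bigl\|x'|_J\bigr\|_p\le m^{-\sigma}.
\]
Hence $\|x'\|_p^p\le2\tau/3+m^{-\sigma}\le\tau$. Finally,
$\|s^{-1/p}\mathbf1_S\|_p=1$. The inequality
$\bigl||u|^p-|v|^p\bigr|\le p|u-v|(|v|+|u-v|)^{p-1}$ and H\"older's
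inequality therefore bound the sum in (i) by
$(p2^{p-1}+1)m^{-\sigma}\le M^{-\sigma/2}$.
\qed

\section{Explicit examples}\label{sect-examples}

\begin{example}\label{ex-grid}
We adapt the space of \cite[Example~4.2]{DKM} to signings. Let
$n:=\lceil3^p/h\rceil$. If $h\ge M^{-1/3}$ and $M$ is large, then
$n^2\le M$, and we set the remaining $M-n^2$ coordinates to zero. Let
$E$ consist of the arrays $x_{kj}=a_k+b_j$, $k,j\in[n]$. Each entry
equals its row mean plus its column mean minus the total mean. Each of
these means is at most $n^{-1/p}\|x\|_p$ in absolute value, so $E$ is
$h$-flat.

Given signs $\eta_{kj}$, put $u:=n^{-1/p}$ and
$x^\pm_{kj}:=\mathbf1_{\{k=1\}}\pm u\eta_{1j}$. Then $x^\pm\in E$ and
$\|x^\pm\|_p^p\le(2^p+1)n$. The two arrays have equal moduli outside
the first row, so
\[
\sum_{k,j}\eta_{kj}\bigl(|x^+_{kj}|^p-|x^-_{kj}|^p\bigr)
=n\bigl((1+u)^p-(1-u)^p\bigr)\ge2pnu.
\]
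It follows that $\Delta_p(h,M)\ge pu/(2^p+1)\ge c(p)h^{1/p}$.
\end{example}

\begin{example}
If no bound on $M$ is required, Ramsey's theorem can replace the
probabilistic arguments. Fix $h,\tau\in(0,1]$, a number of classes $r$,
and integers $n\ge1/(\tau h\theta^p)$ and $b\ge n$. Let
$Y_1,\ldots,Y_b$ be independent copies of the variable $Y$ from
\eqref{eq-Y}, defined on a space $(\Omega,\mathbb P)$ with $2^b$
atoms. Let $J$ be the collection of $(n-1)$-element subsets of $[b]$.
Put $U_\alpha:=\theta^{-1}\prod_{v\in\alpha}Y_v^*$ and
\[
E:=\Bigl\{\bigl((\mathbb EU_\alpha F)_{\alpha\in J},\
(\tau n)^{1/p}F\bigr)\colon F\in L_p(\mathbb P)\Bigr\}
\subset\ell_p(J)\oplus_pL_p(\mathbb P).
\]
Represent each atom by $n$ equal coordinates, so that $E$ becomes
isometrically a subspace of some $\ell_p^M$. Since
$\|U_\alpha\|_{L_q}=\theta^{-1}$ and
$1/n\le1/(\tau n\theta^p)\le h$, this subspace is $h$-flat.

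For an $n$-element set $K\subset[b]$, the function
$F=\prod_{v\in K}Y_v$ has norm $1$, and
$\mathbb EU_\alpha F=\mathbf1_{\{\alpha\subset K\}}$. If $b$ is large
in terms of $n$ and $r$, Ramsey's theorem shows that for every
partition of $J$ into $r$ classes there is a set $K$ all of whose
$(n-1)$-element subsets lie in one class. For the corresponding
$x\in E$, that class carries at least the fraction $1/(1+\tau)$ of
$\|x\|_p^p$.
\end{example}

\section*{Use of AI Tools}

The arguments and the text of this paper were produced by Claude, an
AI model. They have not been independently refereed.

\end{document}
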